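# Distribution free testing for discrete distributions with many estimated parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khmaladze (2013) rotated the components of Pearson's statistic into an asymptotically distribution free vector, for a fixed number $m$ of cells and a fixed number $\kappa$ of estimated parameters. When $\kappa$ reaches $\sqrt n$, the bias of maximum likelihood can destroy this property. We show that it is restored if the likelihood equations are solved with each observation carrying a random complex weight $w$ such that
$$Ew=1,\qquad Ew^2=Ew^3=\cdots=0 .$$
For every log-linear family with leverages of comparable size and polynomially many cells, this gives a class of asymptotically distribution free tests with no loss of local power, provided
$$\kappa=o(n/\log n).$$
Almost all cells may be empty. The order $n/\log n$ is exact: beyond it, for any $a>0$, there are such families in which no test detects a specified departure of size $n^{-a}$.

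*Key words:* components of chi-square statistics, unitary transformations, log-linear models, sparse tables, bias correction, analytic martingales.

## 1. Introduction

How many parameters can one estimate and still have distribution free goodness-of-fit tests for a discrete distribution? For a fixed number of cells and of parameters, Pearson (1900) and Fisher (1924) supplied one such test, and Khmaladze (2013) supplied a whole class. His argument rests on the fact that standardized residuals behave as white noise projected orthogonally to the scores. A unitary operator then carries this projection into a standard one.

In many tables, however, neither number is small. The hypothesis of no three-factor interaction in a $k\times k\times k$ table has about $3k^2$ parameters, and most of the $k^3$ cells may be empty. Balakrishnan and Wasserman (2018) point to the lack of limit theory, and of nonconservative critical values, for composite hypotheses in this setting.

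Sparse tables with a fixed number of parameters were treated by McCullagh (1986) and Osius and Rojek (1992), and Algeri and Khmaladze (2024) constructed distribution free tests for them. For growing $\kappa$, the general likelihood theory of Haberman (1977) and Portnoy (1988) needs conditions of the type $\kappa^2=o(n)$. This restriction is real: a standardized residual can have bias of order $\kappa/\sqrt n$, in the manner of Neyman and Scott (1948).

Several ways around the restriction are known. The jackknife reaches about $n^{2/3}$ parameters under moment conditions on the design [Lin et al. (2024)]. Corrections of higher order [Robins et al. (2008), Koltchinskii (2022)] go further, for functionals with special structure or with derivatives bounded uniformly in the dimension. A general log-linear family offers no such bounds. Other results use closed-form estimates [Koehler (1986)], Gaussian covariates [Sur and Candès (2019)] or a sparse parameter [Janková et al. (2020)]. Exact or approximate conditioning [Diaconis and Sturmfels (1998), Barber and Janson (2022)] controls the level, but we know of no general result on its power in the range considered here.

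We now describe a typical result. Let $L\subset\mathbb R^m$ be any linear space of dimension $\kappa+1$ containing the constants, and let $\mu_1,\dots,\mu_m$ be given positive numbers. The hypothesis is that the independent observations $X_1,\dots,X_n$ have a distribution of the form
$$p_i=\mu_ie^{\eta_i},\qquad \eta\in L. \tag{1}$$
All these objects may depend on $n$. Write $\langle f,g\rangle=\sum_i p_if_ig_i$ and $\|f\|^2=\sum_i p_i|f_i|^2$, and put
$$D=D(p)=\max\{l_i^2:\ l\in L,\ \|l\|=1,\ 1\le i\le m\}.$$
Then $\kappa+1\le D\le1/\min_i p_i$. For hierarchical models with probabilities of order $1/m$, $D$ is of order $\kappa$. Our only condition on the family is
$$D\log(mn)=o(n). \tag{2}$$
Apart from the logarithm, this is the analogue of the leverage condition of Huber (1973) for ordinary least squares.

Let $w=2e^{\mathrm i\varphi}$, where $\varphi$ has density $(1+\cos\varphi)/2\pi$ on $[-\pi,\pi]$. Attach independent copies $w_t$ to the observations, and form the weighted frequencies $\tilde\nu_i=\sum_tw_t1\{X_t=i\}$. Solve the likelihood equations
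$$\sum_i l_i\Big(\frac{\tilde\nu_i}{n}-\mu_ie^{\tilde\eta_i}\Big)=0\quad\text{for all }l\in L, \tag{3}$$
for $\tilde\eta\in L+\mathrm iL$ with all $|\operatorname{Im}\tilde\eta_i|<\pi/2$. There is at most one root. Repeat this with $B$ independent sets of weights, and define the residuals
$$R_i=\sqrt n\times\text{average of }\operatorname{Re}\Big(\frac{\tilde\nu_i}{n}-\mu_ie^{\tilde\eta_i}\Big), \tag{4}$$
where a repetition without a root contributes zero.

Standardize the residuals as $Y_i=R_i/\sqrt{\hat p_i}$, with a preliminary estimate $\hat p$ for which $o(n)$ observations are set aside. The vector $Y$ is orthogonal, in the Euclidean sense, to the subspace $\sqrt{\hat p}\,L$. Khmaladze's product of reflections maps this subspace onto the span of the first $\kappa+1$ coordinate vectors. Let $Z$ consist of the other $d=m-\kappa-1$ coordinates of the image of $Y$.

**Proposition.** *Suppose that (1) and (2) hold and that $d\to\infty$. Let $B$ and $\hat p$ be chosen as in Section 3.*

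*(i) If $\min_i np_i\to\infty$, however slowly, then the process $d^{-1/2}\sum_{j\le du}Z_j$, $0\le u\le1$, converges in distribution to standard Brownian motion.*

*(ii) If $m\min_ip_i$ is bounded away from zero, $\kappa\le m/2$ and $m=o(n^2)$, then the centered chi-square statistic $Q$ of Section 4 satisfies $Q/\sqrt{2d}\to_dN(0,1)$.*

These statements follow from Theorems 2 and 3, which also give the local power. Theorem 2 provides a class of tests for sparse tables as well. Both theorems rest on one property of the weights, explained in Section 2. Section 5 extends Theorem 2 to curved families, and Section 6 shows that condition (2) cannot be weakened, whatever test is used.

## 2. Complex weights and a martingale

The weight has $Ew=1$ and $Ew^j=0$ for all $j\ge2$. Therefore
$$EF(w)=F(0)+F'(0) \tag{5}$$
for every $F$ holomorphic near the disc $|z|\le2$.

To see why this helps, start from the true distribution and replace it by the data, one observation at a time. With unit weights, each step gives a nonlinear statistic a drift of second order, and these drifts add up to the bias. With the weights $w$ they cancel, apart from a negligible term, as long as the statistic is holomorphic. In particular, each fitted log-probability is nearly a martingale. This in turn keeps the fit inside the region where it is holomorphic.

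The use of imaginary noise to remove bias goes back to Stefanski (1989), for entire functions of a normal mean. The process below is also related to the analytic martingales of Davis, Garling and Tomczak-Jaegermann (1984). We have not seen the present weights, or their use with a stopping time to control an estimator, elsewhere.

We state the lemma in a form that covers curved families too. Let $|\cdot|$ denote the Euclidean or operator norm. For each cell $i$, suppose we are given a vector $a_i\in\mathbb R^k$, a real $r\times k$ matrix $\Xi_i$, and a function $\psi_i$ holomorphic in the unit ball of $\mathbb C^r$, with $\psi_i(0)=0$ and $|\psi_i|\le M$. For $u\in\mathbb C^k$ put
$$|u|_\infty=\max_i|\Xi_iu|,\qquad \Phi(u)=\sum_ip_ia_i\psi_i(\Xi_iu),\qquad G_i(u)=\psi_i(\Xi_iu)-\psi_i'(0)\Xi_iu .$$
Assume that
$$|a_i|^2\le MD,\quad|\Xi_i|^2\le D,\quad\sum_ip_ia_ia_i^T\le MI,\quad\sum_ip_i\Xi_i^T\Xi_i\le MI,\quad|\Phi'(0)-I|\le\tfrac14. \tag{6}$$
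Let the observations have a distribution $q$ with $q_i\le2p_i$ and $\sum q_ia_i=\sum p_ia_i=:\bar a$. Define
$$y_j=\frac1n\sum_{t\le j}(w_ta_{X_t}-\bar a),\qquad j=0,\dots,n .$$
The positive constants $c_0,c,C$ below depend only on $M$ and $r$. The last two may change from line to line.

**Lemma 1.** *The map $\Phi$ is one-to-one on $\Omega=\{|u|_\infty<c_0\}$. For each $0<\varepsilon<c_0/2$ there is an event $\mathcal G$ with*
$$P(\mathcal G^c)\le Cm\exp(-c\varepsilon^2n/D)$$
*on which the equation $\Phi(u)=y_n$ has a root $\tilde u$ with $|\tilde u|_\infty\le\varepsilon$. Moreover, for every $f\in\mathbb R^m$,*
$$E\big|\sqrt n\,\langle f,G(\tilde u)\rangle\big|^4\,1_{\mathcal G}\le C\varepsilon^4\|f\|^4. \tag{7}$$

**Proof.** We use the inequality of Freedman (1975). If a real martingale starts at zero, has increments bounded by $b$, and has conditional variances with sum at most $v$, then its final value exceeds $x$ in modulus with probability at most $2\exp\{-x^2/(2v+2bx)\}$. By integration, its fourth moment is at most $C(v^2+b^4)$.

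Put $h=D/n$. We may assume that $h/\varepsilon^2$ is below any given small constant, since otherwise the statement holds with $\mathcal G$ empty.

*The inverse map.* By (6),
$$\Big|\sum_i p_ia_ig_i\Big|\le\sqrt M\|g\|\qquad\text{for all } g\in\mathbb C^m.$$
By Cauchy's estimates, the first two derivatives of $\psi_i$ are bounded by $C$ in the ball of radius $1/2$. Hence $|\Phi'(u)-\Phi'(0)|\le C|u|_\infty$ for $|u|_\infty\le1/2$. Choose $c_0\le1/2$ so that $|\Phi'-I|\le1/2$ on the convex set $\Omega$. Then $|\Phi(u)-\Phi(u')|\ge|u-u'|/2$ on $\Omega$. Thus $\Phi$ has a holomorphic inverse $\tau$ on the open set $\Phi(\Omega)$, and $|\tau'|\le2$.

Suppose that $|u|_\infty\le\varepsilon$ and $|y-\Phi(u)|\le\varepsilon/(2\sqrt D)$. The ball $|u'-u|\le\varepsilon/\sqrt D$ lies in $\{|u'|_\infty\le2\varepsilon\}$, and $u'\mapsto u'-\Phi(u')+y$ is a contraction of this ball into itself. Therefore
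$$y\in\Phi(\Omega)\quad\text{and}\quad|\tau(y)|_\infty\le2\varepsilon. \tag{8}$$

Let $\sigma$ be the first $j$ for which $y_j\notin\Phi(\{|u|_\infty\le\varepsilon\})$, with $\sigma=\infty$ if there is none. Put $\mathcal G=\{\sigma>n\}$. For all $|z|\le2$ and all $i$,
$$|za_i-\bar a|/n\le C\sqrt D/n\le\varepsilon/(4\sqrt D). \tag{9}$$
By (8), $\tau(y_j)$ is therefore defined up to and including time $\sigma$.

Fix $j$ and condition on the first $j-1$ steps, on the event $\sigma\ge j$. Write
$$y=y_{j-1},\qquad v=y_j-y,\qquad u=\tau(y),\qquad\delta=\tau(y+v)-u .$$
Then $|\delta|\le2|v|\le C\sqrt D/n$.

*The drift.* Let $F$ be holomorphic, with $|F'|\le A$, in the ball of radius $\varepsilon/(2\sqrt D)$ around $y$. By (9) we may apply (5) to the weight $w_j$. Averaging afterwards over $X_j$ gives
$$EF(y+v)=F(y-\bar a/n)+F'(y-\bar a/n)\,\bar a/n .$$
The right-hand side is the first-order Taylor approximation to $F(y)$ from the point $y-\bar a/n$. We have $|\bar a|^2\le M$, and $|F''|\le CA\sqrt D/\varepsilon$ in the ball of half the radius. Hence
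$$|EF(y+v)-F(y)|\le\frac{CA\sqrt D}{\varepsilon n^2}. \tag{10}$$

*The variance.* Let $S$ be the supremum of $E|b^T\delta|^2$ over unit vectors $b\in\mathbb C^k$. It is finite, and $E|\Xi_i\delta|^2\le rDS$. The Taylor remainders
$$T_i=\psi_i(\Xi_iu+\Xi_i\delta)-\psi_i(\Xi_iu)-\psi_i'(\Xi_iu)\Xi_i\delta$$
satisfy $|T_i|\le C|\Xi_i\delta|^2$. By the Cauchy–Schwarz inequality, for any $g\in\mathbb C^m$,
$$|\langle g,T\rangle|^2\le C\Big(\sum_ip_i|\Xi_i\delta|^2\Big)\Big(\sum_ip_i|g_i|^2|\Xi_i\delta|^2\Big).$$
The first sum is at most $M|\delta|^2\le CD/n^2$. Consequently
$$E|\langle g,T\rangle|^2\le Ch^2S\|g\|^2. \tag{11}$$

Now $v=\Phi'(u)\delta+\sum p_ia_iT_i$. For a unit vector $b$, put $\beta^T=b^T\Phi'(u)^{-1}$ and $g_i=\beta^Ta_i$. Then $\|g\|\le C$ and
$$b^T\delta=\beta^Tv-\langle g,T\rangle .$$
Since $q\le2p$ and $|w|=2$, we have $E|\beta^Tv|^2\le8\|g\|^2/n^2$. Together with (11) this gives $S\le C/n^2+Ch^2S$. As $h$ is small,
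$$S\le C/n^2. \tag{12}$$

*The probability of $\mathcal G$.* Take for $F$ a coordinate of $\Xi_i\tau$, so that $A=2\sqrt D$. Split $F(y_{j\wedge\sigma})$ into a martingale and the sum of the conditional means of its increments. By (10), the second part is at most $Ch/\varepsilon\le\varepsilon/(4\sqrt r)$ in modulus. The martingale has increments at most $Ch$, and by (12) its conditional variances add up to at most $Ch$.

If $\sigma\le n$, then $|\tau(y_\sigma)|_\infty>\varepsilon$. The real or imaginary part of one of these $rm$ martingales must then exceed $\varepsilon/(4\sqrt r)$ in modulus. Freedman's inequality gives $P(\sigma\le n)\le4rm\exp(-c\varepsilon^2/h)$. On $\mathcal G$ the root is $\tilde u=\tau(y_n)$.

*The remainder.* Take $F(y)=\sqrt n\langle f,G(\tau(y))\rangle$, so that $F(0)=0$. By (6) and (8) we may use $A=C\varepsilon\sqrt n\|f\|$. By (10) the total drift is at most $C\sqrt h\|f\|\le C\varepsilon\|f\|$. By (9) the increments are at most $C\varepsilon\sqrt h\|f\|$. Each increment equals $\sqrt n\,(b^T\delta+\langle f,T\rangle)$, where
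$$b^T=\sum_ip_if_i\big(\psi_i'(\Xi_iu)-\psi_i'(0)\big)\Xi_i,\qquad|b|\le C\varepsilon\|f\| .$$
By (11) and (12), its conditional second moment is at most $C\varepsilon^2\|f\|^2/n$. The fourth moment bound for martingales now gives $E|F(y_{n\wedge\sigma})|^4\le C\varepsilon^4\|f\|^4$, which implies (7). ∎

## 3. The case of log-linear families

We return to the family (1). First we check that (3) can be solved without any need to choose among roots.

**Lemma 2.** *Equations (3) have at most one root with all $|\operatorname{Im}\tilde\eta_i|<\pi/2$.*

**Proof.** Let $\eta'$ and $\eta'+u$ be two such roots. The equations extend by linearity to $l\in L+\mathrm iL$. Subtracting them, with $l$ the complex conjugate of $u$, gives
$$\sum_i\mu_i|u_i|^2\int_0^1e^{\eta'_i+su_i}\,ds=0 .$$
Each integral has positive real part, so $u=0$. ∎

Let $H$ be the orthogonal projection onto $L$ in $L^2(p)$, and write $f^\perp=f-Hf$. Let $\omega_t$ and $\bar\eta$ be the averages of $\operatorname{Re}w_t$ and $\operatorname{Re}\tilde\eta$ over the $B$ repetitions. Then $|\omega_t|\le2$, $E\omega_t=1$ and $\operatorname{Var}\omega_t=1/B$. Regarding vectors as functions of the cell, put
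$$R(f)=\sum_if_iR_i,\qquad V(f)=\frac1{\sqrt n}\sum_t\big(\omega_tf(X_t)-\langle f,1\rangle\big).$$
For large $B$, $V$ is close to the ordinary empirical process. The next theorem says that the residuals are its projection, with constants that do not depend on the family.

**Theorem 1.** *Let $p$ belong to the family (1). Let the observations have a distribution $q\le2p$ with $\sum_i(q_i-p_i)l_i=0$ for all $l\in L$; for example, $q=p$. For each $0<\varepsilon\le c$ there are an event $\mathcal G$ and a random linear functional $\rho$ with*
$$P(\mathcal G^c)\le CBm\exp(-c\varepsilon^2n/D),\qquad E\rho(f)^4\le C\varepsilon^4\|f\|^4,$$
*such that on $\mathcal G$ all $B$ roots exist, each satisfies $\max_i|\tilde\eta_i-\eta_i|\le\varepsilon$, and*
$$R(f)=V(f^\perp)-\rho(f^\perp),\qquad f\in\mathbb R^m, \tag{13}$$
$$\sqrt n\,\langle l,\bar\eta-\eta\rangle=V(l)-\rho(l),\qquad l\in L. \tag{14}$$
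*The constants $c$ and $C$ are absolute.*

**Proof.** Take an orthonormal basis of $L$, and let $a_i$ be the vector of its values at cell $i$. Then $\sum p_ia_ia_i^T=I$ and $\max_i|a_i|^2=D$. Put $\Xi_i=a_i^T$ and $\psi_i(z)=e^z-1$. Conditions (6) hold with $r=1$ and $M=2$. With $\tilde\eta_i=\eta_i+a_i^Tu$, equations (3) become $\Phi(u)=y_n$. By Lemma 2, the root supplied by Lemma 1 is the one used in (4).

Let $\mathcal G$ be the intersection of the $B$ events from Lemma 1. Let $\rho(f)$ be $1_{\mathcal G}$ times the average of $\operatorname{Re}\sqrt n\langle f,G(\tilde u)\rangle$. Its moment bound follows from (7) and Minkowski's inequality.

Since $\mu_ie^{\tilde\eta_i}=p_i\{1+\tilde\eta_i-\eta_i+G_i(\tilde u)\}$, on $\mathcal G$ we have
$$R(f)=V(f)-\sqrt n\,\langle f,\bar\eta-\eta\rangle-\rho(f).$$
By (3), $R$ vanishes on $L$, which gives (14). It also gives $R(f)=R(f^\perp)$, and (13) follows because $\bar\eta-\eta\in L$. ∎

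We now fix the asymptotic setting. Let $D_n$ be a given sequence with
$$\gamma=D_n\log(mn)/n\to0 .$$
Let $p$ run through any sequence of members of the families with $D(p)\le D_n$. As the sequence is arbitrary, all limits below are uniform over such $p$. Choose
$$n_0=\lceil n\sqrt\gamma\,\rceil,\qquad\varepsilon=\gamma^{1/8},\qquad B\to\infty,\quad B\le n .$$
For a sample of size at least $n_0$, the exceptional probability in Theorem 1 is at most $Cmn\exp\{-c\gamma^{-1/4}\log(mn)\}$, which tends to zero.

Solve (3) once for the first $n_0$ observations and put $\hat p_i=\mu_i\exp(\operatorname{Re}\tilde\eta_i)$. If there is no root, put $\hat p=\mu$. With probability tending to one,
$$\max_i|\log(\hat p_i/p_i)|\le\varepsilon. \tag{15}$$
Compute $R$ from the other $n-n_0$ observations.

Using only the preliminary sample, choose functions $f_1,\dots,f_d$ that are orthonormal and orthogonal to $L$ in $L^2(\hat p)$. Here $d\le m-\kappa-1$ is nonrandom. Put
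$$Z_j=R(f_j),\qquad j=1,\dots,d .$$
The vector of the Introduction is the case $d=m-\kappa-1$, with the vectors $\sqrt{\hat p}f_j$ as the last $d$ rows of the rotation matrix. In that case the map from $R$ to $Z$ is one-to-one.

Even when $p$ is known, a Gaussian limit requires that no single observation dominate. We therefore assume that
$$\max_i\sum_{j\le d}f_j(i)^2=o_P(n). \tag{16}$$
The sum is at most $1/\hat p_i$, so (16) holds for every choice of the $f_j$ when $\min_inp_i\to\infty$.

In a sparse table one may start from $d$ functions bounded by one, such as indicators of groups of cells, project them orthogonally to $L$, and orthonormalize. Each projection is bounded by $C\sqrt D$. If their Gram matrix has smallest eigenvalue $\lambda$, the left-hand side of (16) is at most $CdD/\lambda$. This bound does not involve the size of the expected frequencies.

**Theorem 2.** *Assume (16). Let the observations have the distribution $q=p(1+g/\sqrt n)$, where $\langle g,1\rangle=0$, $\|g\|=O(1)$ and $\max_i|g_i|=o(\sqrt n)$. The case $g=0$ is the hypothesis. Put $\Delta_j=\langle f_j,g^\perp\rangle$.*

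*(i) For fixed $s$ and any nonrandom orthonormal $b_1,\dots,b_s\in\mathbb R^d$, the vector with coordinates $b_j^T(Z-\Delta)$ converges in distribution to $N(0,I_s)$.*

*(ii) If $d\to\infty$, then $d^{-1/2}\sum_{j\le du}(Z_j-\Delta_j)$, $0\le u\le1$, converges in distribution to standard Brownian motion.*

*(iii) If $d=m-\kappa-1$, then $|\Delta|=\|g^\perp\|+o_P(1)$.*

**Proof.** The likelihood ratio of the sample has second moment $(1+\|g\|^2/n)^n=O(1)$ under $p$. Hence events that are negligible under $p$ are negligible under $q$. We condition on a preliminary sample for which (15) holds and the left-hand side of (16) is $o(n)$.

Write $f_b=\sum_jb_jf_j$. For $l\in L$,
$$|\langle f_b,l\rangle|=\Big|\sum_i(p_i-\hat p_i)f_b(i)l_i\Big|\le C\varepsilon|b|\,\|l\| .$$
Thus $\|Hf_b\|\le C\varepsilon|b|$, and the coordinates of $Hf_b$ are at most $C\varepsilon\sqrt D|b|$. Uniformly in $b$, it follows that
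$$\|f_b^\perp\|=(1+O(\varepsilon))|b|,\qquad\max_i|f_b^\perp(i)|=o(\sqrt n)\,|b|. \tag{17}$$
By (13), outside a negligible event, $b^TZ=V(f_b^\perp)-\rho(f_b^\perp)$ for all $b$.

Under $q$, the term $V(f_b^\perp)$ is a sum of independent variables, each bounded by $o(1)|b|$. Its mean is $b^T\Delta+o(|b|)$ and its variance is $(1+o(1))|b|^2$. Its fourth central moment is therefore at most $C|b|^4$. Under $p$ we have $E\rho(f_b^\perp)^4\le C\varepsilon^4|b|^4$. Lindeberg's theorem and the Cramér–Wold device prove (i), and also the convergence of finite-dimensional distributions in (ii).

The increment of the partial sum process between indices $j$ and $j'$ corresponds to a vector $b$ with $|b|^2=|j-j'|/d$. A bound $A(j-j')^2/d^2$ on the fourth moments of such increments implies tightness. It also implies that the maximum modulus exceeds $x$ with probability at most $CA/x^4$ [Billingsley (1968), Theorems 12.2 and 12.3]. So the centered $V$-part is tight, and the $\rho$-part is uniformly $o_P(1)$, under $p$ and hence under $q$. This proves (ii).

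If $d=m-\kappa-1$, then by (17) the map $b\mapsto f_b^\perp$ is onto the orthogonal complement of $L$, and it preserves norms up to a factor $1+O(\varepsilon)$. Since $b^T\Delta=\langle f_b^\perp,g^\perp\rangle$, (iii) follows. ∎

The quantity $\|g^\perp\|^2$ in (iii) is the noncentrality of the classical theory with fixed $m$ and $\kappa$. Thus the correction costs no local power.

**Remark.** Formula (14) also solves the estimation problem. Up to scale, any contrast of the parameters has the form $\langle l,\eta\rangle$, with $l\in L$, $\langle l,1\rangle=0$ and $\|l\|=1$. Since $|l_i|\le\sqrt D=o(\sqrt n)$, condition (2) implies
$$\sqrt n\langle l,\bar\eta-\eta\rangle\to_dN(0,1),$$
and this variance is the information bound. With $B$ fixed the variance is $1+1/B$, so a moderate number of repetitions loses little.

## 4. The chi-square statistic for sparse tables

In a very sparse table the individual coordinates of the full vector $Z$ need not be Gaussian. A quadratic statistic can nevertheless use all of them. As in Zelterman (1987), we leave out the products of an observation with itself.

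Put $d=m-\kappa-1$. Choose $J\to\infty$ so slowly that $J(\varepsilon+B^{-1/2})\to0$. Divide the main sample into $J$ groups of size $N=\lfloor(n-n_0)/J\rfloor$. Then $JN/n\to1$, and $N\ge n_0$ for large $n$. Let $R^a$ be the residuals (4) computed from group $a$ alone, and define
$$Q=\frac1J\sum_{a\ne b}\sum_{i=1}^m\frac{R_i^aR_i^b}{\hat p_i}.$$

**Theorem 3.** *In the setting of Section 3, suppose that $d\to\infty$ and*
$$\sum_i(np_i)^{-2}=o(d^2). \tag{18}$$
*Let the observations have the distribution $q=p(1+g)$, where $g$ is orthogonal to $L$, $\max_i|g_i|\to0$ and $n\|g\|^2=O(\sqrt d)$. Then*
$$\frac{Q-n\|g\|^2}{\sqrt{2d}}\to_dN(0,1).$$

Here $p$ is the maximum likelihood fit to $q$, and $\|g\|^2$ is the chi-square distance between them. The case $g=0$ gives part (ii) of the Proposition, with Fisher's count of the degrees of freedom. The test has nontrivial power at distances of order $\sqrt m/n$. This order cannot be improved even for the simple hypothesis of uniformity [Paninski (2008)].

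**Proof.** Let $L^\perp$ be the orthogonal complement of $L$ in $L^2(p)$. Define $e_i\in L^\perp$ by $\langle e_i,f\rangle=f^\perp_i$ for all $f$. Under $q$, the vector $e_{X_t}$ has mean $g$. Its covariance operator $\Sigma$ on $L^\perp$ has the quadratic form $\sum q_if_i^2-\langle f,g\rangle^2$. Hence its $d$ eigenvalues tend to one uniformly.

*Removing the estimates.* Theorem 1 applies under $q$, both to the preliminary sample and to each group. The $J+1$ exceptional events have total probability $o(1)$. Condition on a preliminary sample satisfying (15), and put
$$\zeta^a=N^{-1/2}\sum_{t\in\text{group }a}e_{X_t},\qquad\xi^a=(R^a/p-\zeta^a)1_{\mathcal G_a},\qquad\delta=\varepsilon+B^{-1/2},$$
where $\mathcal G_a$ is the event of Theorem 1 for group $a$. Both vectors lie in $L^\perp$. By (13),
$$E\langle f,\xi^a\rangle^2\le C\delta^2\|f\|^2\qquad\text{for every } f.$$
In particular $E\|\xi^a\|^2\le C\delta^2d$. Also $E\|\zeta^a\|^2\le Cd$.

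Let $W$ be multiplication by $p/\hat p$. On $\mathcal G_a\cap\mathcal G_b$, the inner sum in $Q$ equals $\langle\zeta^a+\xi^a,W(\zeta^b+\xi^b)\rangle$. Since the groups are independent, each term containing a $\xi$ has second moment at most $C\delta^2d$. Moreover,
$$E\langle\zeta^a,(W-I)\zeta^b\rangle^2\le C\varepsilon^2\operatorname{tr}\big[(\Sigma+Ng\otimes g)^2\big]\le C\varepsilon^2d .$$
Adding over the pairs of groups gives
$$Q=\frac1J\sum_{a\ne b}\langle\zeta^a,\zeta^b\rangle+O_P(J\delta\sqrt d),$$
and the remainder is $o_P(\sqrt d)$.

*The limit.* Put $K_0(i,j)=\langle e_i-g,e_j-g\rangle$, and expand the main term around the mean $g$. Its constant part is
$$(J-1)N\|g\|^2=n\|g\|^2+o(\sqrt d).$$
Its linear part has variance $O(n\|g\|^2)=o(d)$. The rest is $(JN)^{-1}\sum K_0(X_s,X_t)$, summed over ordered pairs from different groups. We may add the pairs $s\ne t$ within groups, since their contribution has variance $O(d/J)$.

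We apply de Jong (1987), Proposition 3.2. For a symmetric degenerate kernel with $v=EK_0^2$ and a sample of size $n$, it states that $(2n^2v)^{-1/2}\sum_{s\neq t}K_0(X_s,X_t)\to_dN(0,1)$ provided
$$EK_0^4=o(n^2v^2),\qquad EK_0(X_1,X_2)^2K_0(X_1,X_3)^2=o(nv^2),$$
$$EK_0(X_1,X_2)K_0(X_2,X_3)K_0(X_3,X_4)K_0(X_4,X_1)=o(v^2).$$
Here $v=\operatorname{tr}\Sigma^2\sim d$. The last expectation is $\operatorname{tr}\Sigma^4\sim d$, so the third condition holds.

For the other two, let $K(i,j)=\langle e_i,e_j\rangle$. As the kernel of a projection of rank $d$, it satisfies
$$K(i,i)\le1/p_i,\qquad\sum_jp_jK(i,j)^2=K(i,i),\qquad\sum_ip_iK(i,i)=d .$$
Using $K(i,j)^2\le(p_i^{-2}+p_j^{-2})/2$ for the first bound below, and the Cauchy–Schwarz inequality for the second, we get
$$\sum_{i,j}p_ip_jK(i,j)^4\le\sum_ip_i^{-2},\qquad\sum_ip_iK(i,i)^2\le\Big(d\sum_ip_i^{-2}\Big)^{1/2}.$$
By (18) these are $o(n^2d^2)$ and $o(nd^2)$, respectively. Finally, $q\le2p$, $EK_0^4\le4^4EK^4$ and $EK_0(i,X_1)^2\le C(K(i,i)+1)$. The first two conditions follow. ∎

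## 5. The case of curved families

Lemma 1 does not use the exponential form of the probabilities. It is enough that each probability depend analytically on a few linear combinations of the parameters:
$$p_i(\theta)=\phi_i(\Xi_i\theta),\qquad\theta\in\mathbb R^k,$$
where $\Xi_i$ has a fixed number $r$ of rows. Models with other link functions, and mixtures of a fixed number of log-linear models, have this form. We leave the family unnormalized and include a common scale factor among the parameters.

At the true $\theta$, let $s_i$ be the gradient of $\log p_i(\theta)$. Let $L$ be the space of the functions $i\mapsto s_i^T\beta$; it contains the constants. Suppose the information matrix is nonsingular. After a linear change of parameter, which does not affect the procedure, $\sum p_is_is_i^T=I$. Assume that, for a fixed $M$,
$$|\Xi_i|^2\le D_n,\qquad\sum_ip_i\Xi_i^T\Xi_i\le MI,$$
and that $\psi_i(z)=\phi_i(\Xi_i\theta+z)/p_i-1$ is holomorphic and bounded by $M$ in the unit ball. As before, let $\gamma=D_n\log(mn)/n\to0$.

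Lemma 2 has no counterpart here, so we need a starting point. Suppose that an estimate $\hat\theta$, based on $o(n)$ observations, satisfies $|\hat\theta-\theta|_\infty\le\varepsilon$ with probability tending to one, for a given sequence $\varepsilon\to0$. We may take $\varepsilon\ge\gamma^{1/8}$.

Put $\hat p=p(\hat\theta)$. Let $a_i$ be the gradient of $\log p_i$ at $\hat\theta$, and let $\hat L$ be the space of the functions $i\mapsto a_i^T\beta$. For the remaining observations, replace (3) by
$$\sum_ia_i\big(\tilde\nu_i/n-p_i(\tilde\theta)\big)=0,\qquad|\tilde\theta-\hat\theta|_\infty\le2\varepsilon .$$
Define $R$ as in (4), with $p_i(\tilde\theta)$ as the fitted values. Define $Z$ as before, with the $f_j$ orthogonal to $\hat L$.

**Corollary 4.** *Under these assumptions, Theorem 2 holds for the curved family.*

**Proof.** Condition on $\hat\theta$. By Cauchy's estimates, $|(a_i-s_i)^T\beta|\le C\varepsilon|\Xi_i\beta|$, and (15) holds with $C\varepsilon$ in place of $\varepsilon$. Hence (6) holds with a larger $M$, and $\Phi'(0)=\sum p_ia_is_i^T=I+O(\varepsilon)$. By Lemma 1, outside a negligible event each repetition has exactly one root in the stated region.

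Given $f$, put $f^\circ_i=f_i-a_i^T\beta$, where $\Phi'(0)^T\beta=\sum p_is_if_i$. Then $f^\circ$ is orthogonal to $L$, and $\|f^\circ-f^\perp\|\le C\varepsilon\|f\|$. Since $R$ vanishes on $\hat L$, the expansion used in the proof of Theorem 1 gives
$$R(f)=R(f^\circ)=V(f^\circ)-\rho(f^\circ).$$

For $f=f_b$ we have $\sum\hat p_ia_if_b(i)=0$, so that $|\beta|\le C\varepsilon|b|$. Therefore $f_b^\circ$ satisfies both estimates in (17), and $\langle f_b^\circ,g\rangle=b^T\Delta+O(\varepsilon)|b|$. The rest of the proof of Theorem 2 applies with $f_b^\circ$ in place of $f_b^\perp$. ∎

## 6. On the largest possible number of parameters

Suppose that $D$ is of order $\kappa$ and that $m$ is at most a power of $n$. Let $g$ be a bounded function with $\|g^\perp\|$ bounded away from zero, and let $p^\beta$ be the distribution proportional to $p_ie^{\beta g_i}$. If $\kappa=o(n/\log n)$, Theorem 2 with $d=1$ gives a test that detects $\beta$ of order $n^{-1/2}$, uniformly in $p$. We now show that this fails, for every test, once $\kappa$ exceeds a constant multiple of $n/\log n$.

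**Theorem 5.** *For each $0<a\le1/2$ there is a constant $C_a$ with the following property. Let $n$ be large, and let $\kappa$ be even with $C_an/\log n\le\kappa\le n$. Then there are a log-linear family with $\kappa$ parameters on $m=2\kappa$ cells, a set $\mathcal P$ of its members, and a function $g$ with values $\pm1$, such that:*

*(i) every $p\in\mathcal P$ satisfies $c\le mp_i\le C$, $D(p)\le C\kappa$ and $\|g^\perp\|\ge c$, with absolute constants;*

*(ii) for every $|\beta|\le n^{-a}$ and every test $\phi$ based on $n$ observations,*
$$\inf_{p\in\mathcal P}E_{p^\beta}\phi\le\sup_{p\in\mathcal P}E_p\phi+O(1/n).$$

The proof matches moments of Poisson mixtures, as in the lower bounds for entropy estimation of Valiant and Valiant (2011), Jiao et al. (2015) and Wu and Yang (2016). We combine this with a family that is almost periodic in the imaginary direction of its parameter.

**Proof.** Put $\delta=n^{-a/2}$ and label the cells $(j,\pm)$, $j=1,\dots,\kappa$. Let $v_j$ equal $1\pm\delta$ on the cells $(j,\pm)$ and zero elsewhere. Let $L$ be spanned by the $v_j$ and the constants. Let $\mathcal P$ consist of the distributions
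$$p_{j,\pm}\propto e^{(1\pm\delta)\theta_j},\qquad\theta\in[-1,1]^\kappa,$$
and put $g_{j,\pm}=\pm(-1)^j$.

(i) The bounds on $mp_i$ are immediate. They show that it suffices to check the other two claims for the uniform distribution. For it, an orthogonal basis of $L$ is formed by the $v_j$ and the function $u_{j,\pm}=\pm1-\delta$. This gives $D\le C\kappa$. The function $(-1)^ju_{j,\pm}$ is orthogonal to $L$, has squared norm $1+\delta^2$, and has inner product $1$ with $g$. Hence $\|g^\perp\|^2\ge1/2$.

(ii) In this part the constants depend on $a$. Put $\lambda=e^3n/\kappa$. Let $\Pi(\theta,z)$ be the joint law of two independent Poisson variables with means $\lambda e^{(1\pm\delta)\theta\pm z}$. As a function with values in $\ell^1$, $\Pi$ is entire in $(\theta,z)\in\mathbb C^2$. The Poisson sequence with complex mean $x$ has norm $e^{|x|-\operatorname{Re}x}$, so
$$\|\Pi(\theta,z)\|_1\le\exp\big(4\lambda e^{2|\theta|+|z|}\big). \tag{19}$$
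For every integer $l$,
$$\Pi(\theta,2\pi\mathrm il\delta)=\Pi(\theta+2\pi\mathrm il,0). \tag{20}$$
Thus certain imaginary alternatives coincide with complex members of the hypothesis. Two approximations will turn this into a statement about real ones.

Let $J=\lceil6/a\rceil$. For $\theta\in[-1,1]$, interpolate $z\mapsto\Pi(\theta,z)$ at the points $2\pi\mathrm il\delta$, $l=0,\dots,J$. Hermite's remainder formula on the circle $|z|=1$, together with (19) and (20), gives
$$\Pi(\theta,\beta)=\Pi(\theta,0)+\sum_{l=0}^Jc_l\,\Pi(\theta+2\pi\mathrm il,0)+O\big(n^{-3}\exp(4e^3\lambda)\big). \tag{21}$$
Here $c_l+1\{l=0\}$ are the Lagrange coefficients. Each $c_l$ is a fixed polynomial in $\beta/\delta$ that vanishes at zero. Since $|\beta|\le\delta^2$, we have $c_l=O(\delta)$.

Next let $U$ be the uniform distribution on $[-1,1]$, and let $\ell_0,\ell_1,\dots$ be its orthonormal Legendre polynomials. They satisfy $|\ell_s(z)|\le\sqrt{2s+1}\,(2|z|+1)^s$. For an integer $N\ge1$ put
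$$h_l(\theta)=\sum_{s=0}^N\ell_s(\theta)\int\ell_s(\theta'+2\pi\mathrm il)\,dU(\theta').$$
For $l\le J$ we have $|h_l|\le A^N$ on $[-1,1]$, where $A>1$ depends only on $J$. For every polynomial $F$ of degree at most $N$,
$$\int F(\theta+2\pi\mathrm il)\,dU=\int Fh_l\,dU .$$
Apply this to the Taylor polynomial of $\Pi(\cdot,0)$ at zero. With $r_0=1+2\pi J$ and any $r_1\ge2r_0$, Cauchy's estimates and (19) give
$$\Big\|\int\Pi(\theta+2\pi\mathrm il,0)\,dU-\int\Pi(\theta,0)h_l\,dU\Big\|_1\le2\Big(\frac{Ar_0}{r_1}\Big)^N\exp(4\lambda e^{2r_1}). \tag{22}$$

We choose the constants in the following order. First take $N=\lfloor a\log n/(4\log A)\rfloor$, so that $\delta A^N\le n^{-a/4}$. Then fix $r_1$ so large that $(Ar_0/r_1)^N\le n^{-3}$ for large $n$. Finally take $C_a$ so large that $\exp(4\lambda e^{2r_1})\le n$; this is possible because $\lambda\le e^3(\log n)/C_a$.

Integrate (21), use (22), and take real parts. The result is
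$$\Big\|\int\Pi(\theta,\beta)\,dU-\int\Pi(\theta,0)(1+h)\,dU\Big\|_1=O(n^{-2}),$$
where $h=\operatorname{Re}\sum_lc_lh_l$ is uniformly $O(n^{-a/4})$. Comparing total masses shows that $\int h\,dU=O(n^{-2})$. After normalization, $(1+h)\,dU$ is therefore a probability distribution $U_\beta$ on $[-1,1]$, for which the same bound holds.

Now draw the $\theta_j$ independently: from $U$ under the alternative, and from $U_{(-1)^j\beta}$ under the hypothesis. The two mixture laws of the $2\kappa$ Poisson counts differ in total variation by $O(\kappa/n^2)=O(1/n)$.

In both cases the total intensity is at least $2n$ for every $\theta$. So the total count is at least $n$, except with exponentially small probability. Arrange the points in random order and keep the first $n$. This yields a sample from $p^\beta$ in the first case and from $p$ in the second. Hence the average power of $\phi$ exceeds its average level by at most $O(1/n)$. ∎

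## 7. On illustrations and limitations

The following example shows why ordinary residuals need correction. Consider Hardy–Weinberg equilibrium in $k$ strata, each with its own unknown weight and allele frequency. Let the true weights be equal and the true allele frequencies be $1/2$. Then $\kappa=2k-1$ and $D=3k$. The function $f$ equal to $1$ on heterozygotes and $-1$ on homozygotes has unit norm and is orthogonal to $L$.

In a stratum with $N\ge1$ individuals and observed allele frequency $\hat a$, the fitted number of heterozygotes is $N/2-2N(\hat a-1/2)^2$. The subtracted term has mean $1/4$ and bounded variance. For $k\to\infty$ with $k=o(n)$, the ordinary maximum likelihood residual in the direction $f$ is therefore
$$\frac1{\sqrt n}\sum_tf(X_t)+\frac k{2\sqrt n}(1+o_P(1)).$$
This diverges when $k/\sqrt n\to\infty$. By Theorem 1, $R(f)$ is asymptotically standard normal for all $k=o(n/\log n)$.

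Next consider any hierarchical model for a contingency table. The space $L$ is invariant under relabeling of the levels, and relabelings act transitively on the cells. Hence $D=\kappa+1$ at the uniform distribution, and in general
$$D(p)\le\frac{\kappa+1}{m\min_ip_i}.$$
For no three-factor interaction in a $k\times k\times k$ table with probabilities of order $k^{-3}$, conditions (2) and (18) hold as soon as $k\to\infty$ and $n/(k^2\log k)\to\infty$. The classical condition $\kappa^2=o(n)$ would require $n/k^4\to\infty$.

Some questions remain open. Our results locate the boundary at the order $n/\log n$, but do not describe the best attainable power when $\kappa\log n/n$ has a finite positive limit. For curved families we assumed a consistent starting point and did not construct one. We have not studied the tests numerically, and the choices of $n_0$, $B$ and $J$ were made for the proofs rather than for samples of moderate size.
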